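\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Hb}{\overline{\mathbb{H}}{}^n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[The Dirichlet problem at infinity]
{Inverse Hessian Curvature Flow in Minkowski Space: a short solution of the Dirichlet problem at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Yin proved that each negative continuous function on the ideal boundary of hyperbolic space is the boundary value of the support function of exactly one entire strictly convex self-shrinker of the inverse $\sigma_k$ curvature flow in Minkowski space. They also proved that the rescaled flow converges to it. We give a short proof of both theorems. It rests on a single interior estimate for the largest principal radius, valid for all $k$ at once, and needs no boundary estimates. The proof also shows that the principal curvatures of the self-shrinkers lie between two positive constants, and that the only curvature hypothesis needed on the initial hypersurface is an upper bound for $\sigma_k$.
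\end{abstract}

\maketitle

\section{Introduction}

Let $n\geqslant2$ and $1\leqslant k\leqslant n$, and write $g$ and $\nabla$ for the metric and the connection of hyperbolic space $\Hn$. A function $v\in C^2(\Hn)$ is called \emph{admissible} if $\nabla^2v-vg$ is positive definite. With $\sigma_j$ the $j$-th elementary symmetric function of the eigenvalues and $\gamma=\binom nk^{-1/k}$, the problem studied here is
\begin{equation}\label{DP}
\begin{cases}
\left(\dfrac{\sigma_n}{\sigma_{n-k}}\right)^{1/k}(\nabla^2v-vg)=-\gamma v&\text{in }\Hn,\\[6pt]
v=\varphi&\text{on }\mathbb S^{n-1}=\Hn(\infty).
\end{cases}
\end{equation}
Its admissible solutions are the support functions $v=\langle X,\nu\rangle$ of self-shrinkers of the inverse $\sigma_k$ curvature flow
\begin{equation}\label{ICF}
\frac{\partial X}{\partial t}=-\sigma_k^{-1/k}(\kappa[\mathcal M_t])\,\nu
\end{equation}
in Minkowski space $\mathbb R^{n,1}$. Here $\nu$ is the future unit normal and $\kappa$ denotes the principal curvatures. As usual, \eqref{ICF} is understood up to tangential reparametrization, and strict convexity means that all $\kappa_i>0$.

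Inverse curvature flows of closed Euclidean hypersurfaces go back to Gerhardt \cite{Ger} and Urbas \cite{Ur}. In Minkowski space, flows by positive powers of curvature were studied by Andrews, Chen, Fang and McCoy \cite{ACFM} for cocompact hypersurfaces and by Wang and Xiao \cite{WX} for entire ones. For the Dirichlet problem at infinity for harmonic functions, see Choi \cite{Choi} and Anderson--Schoen \cite{AS}. Li, Wang and Yin treated \eqref{ICF} in the cocompact case in \cite{LWY1}, and they posed and solved \eqref{DP} in \cite{LWY2}.

The main result of \cite{LWY2} is the following theorem, except for its last sentence, which is a by-product of our proof.

\begin{theorem}\label{thm1}
For every negative $\varphi\in C^0(\mathbb S^{n-1})$, problem \eqref{DP} has exactly one admissible solution $v\in C^\infty(\Hn)\cap C^0(\Hb)$. It is the support function of an entire spacelike strictly convex graph in $\mathbb R^{n,1}$. The principal curvatures of this graph lie between two positive constants depending only on $n$, $k$, $\min\varphi$ and $\max\varphi$.
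\end{theorem}

The same argument gives the convergence theorem for the flow.

\begin{theorem}\label{thm2}
Let $\mathcal M_0$ be a smooth entire spacelike strictly convex hypersurface whose support function is defined on $\Hn$ and extends continuously to $\Hb$, with boundary value $\varphi<0$. Assume that
\begin{equation}\label{hyp}
\sup\sigma_k(\kappa[\mathcal M_0])<\infty .
\end{equation}
Then \eqref{ICF} has a smooth solution $\mathcal M_t$, $0\leqslant t<\infty$, that starts from $\mathcal M_0$ and consists of entire spacelike strictly convex graphs. It is unique among strictly convex solutions whose support functions are bounded on $\Hn\times[0,T]$ for each $T$. The support function of $e^{\gamma t}\mathcal M_t$ has boundary value $\varphi$, and $e^{\gamma t}\mathcal M_t$ converges locally smoothly to the self-shrinker of Theorem \ref{thm1} as $t\to\infty$.
\end{theorem}

\begin{remark}
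In \cite[Theorem 1.4]{LWY2} it is assumed that $\sigma_k\geqslant c>0$ on $\mathcal M_0$, and that $\sigma_k^{1/k}<-1/(\gamma\langle X,\nu\rangle)$ outside a compact set. The second assumption alone implies \eqref{hyp}, so Theorem \ref{thm2} contains that result.
\end{remark}

The proof in \cite{LWY2} begins with Dirichlet problems on geodesic balls, which require second derivative estimates on the boundary. It settles the case $k=n$ first, in order to have a convex barrier for the other cases. It then passes to the Legendre transform, applies the gradient estimate of \cite{BS} and the curvature estimate of \cite{RWX}, and recovers strict convexity from a splitting theorem. Most of these steps are carried out a second time for the flow.

We avoid all of them by estimating the largest principal \emph{radius} instead of the largest principal curvature. Let $F$ be the left side of \eqref{DP}, normalized by $F(1,\dots,1)=1$, and let $F^{11}$ be its derivative with respect to the largest eigenvalue. Concavity gives
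\[
\sum_iF^{ii}\geqslant F(2,1,\dots,1)-F^{11},\qquad\text{where }F(2,1,\dots,1)>1 .
\]
Because of this gain over $1$, the function $-v-\varepsilon y_{n+1}^{b}$ is a good Pogorelov cutoff for a suitable $b>0$; see Lemma \ref{C2}. A lower bound for the radii then follows from a lower bound for $F$. So the normalized flow can be solved directly on all of $\Hn$. The comparison principle shows that it converges, and its limit solves \eqref{DP}.

Several ingredients come from earlier work. Lemma \ref{C2} is an estimate of Pogorelov type, and its treatment of the third order terms follows Sheng, Urbas and Wang \cite{SUW}. Gaining a multiple of $\sum F^{ii}$ from concavity is in the spirit of Guan \cite{Guan}. The closest precedent is \cite{LWY1}, which contains the evolution equation of the radii, the speed bound of Lemma \ref{C0}, and a global bound for the radii in the cocompact case. The function $y_{n+1}^{-a}$ is taken from \cite[Lemma 8.1]{LWY2}, and we use it to correct an extension of the boundary data as in \cite{AS}. No result of \cite{LWY1,LWY2} is assumed. Apart from classical facts about $F$ and about harmonic functions, we quote only the Evans--Krylov and Schauder theories.

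The paper is arranged as follows. Section 2 fixes notation and proves the comparison principle. Section 3 constructs the barriers and deduces uniform convergence. Section 4 contains the local estimates. Theorem \ref{thm1} is proved in Section 5 and Theorem \ref{thm2} in Section 6. The appendix recalls how to pass from a support function to an entire graph.

\section{Preliminaries}

\subsection{Boundary at infinity}

We regard $\Hn$ as the hyperboloid $\{y\in\mathbb R^{n,1}:\langle y,y\rangle=-1,\ y_{n+1}>0\}$ and put $\ell=y_{n+1}\geqslant 1$. The Klein coordinates $\xi_i=y_i/\ell$ identify $\Hb=\Hn\cup\Hn(\infty)$ with the closed unit ball. For a function $h$ on $\Hn$ let
\[
\Lambda[h]=hg-\nabla^2h .
\]
Every linear function $y_i$ satisfies $\Lambda[y_i]=0$, and $|\nabla\ell|^2=\ell^2-1$. Hence
\begin{equation}\label{power}
\Lambda[\ell^s]=(1-s)\,\ell^s\left(g+s\,\frac{d\ell\otimes d\ell}{\ell^2}\right),\qquad s\in\mathbb R .
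\end{equation}
Moreover $|\nabla\xi_i|^2=(1-\xi_i^2)/\ell^2$, and $\Lambda[\ell\xi_i]=0$ gives $\ell\,\nabla^2\xi_i=-d\ell\otimes d\xi_i-d\xi_i\otimes d\ell$. Thus every polynomial $q$ in $\xi$ satisfies
\begin{equation}\label{poly}
|\nabla^2q|\leqslant C_q/\ell .
\end{equation}

\subsection{The operator}

For a positive definite symmetric matrix $\Lambda$ with eigenvalues $\lambda_1\geqslant\dots\geqslant\lambda_n$, set
\[
F(\Lambda)=\gamma^{-1}\left(\frac{\sigma_n}{\sigma_{n-k}}\right)^{1/k}(\lambda),\qquad
F^{ij}=\frac{\partial F}{\partial\Lambda_{ij}},\qquad \cF=\sum_iF^{ii}.
\]
It is classical that $F$ is smooth, concave and homogeneous of degree one, with $(F^{ij})>0$ and $F(I)=1$; see for instance \cite{And}. Consequently, for every positive definite $\Theta$,
\begin{equation}\label{tangent}
F^{ij}(\Lambda)\Theta_{ij}\geqslant F(\Theta),\qquad F^{ij}(\Lambda)\Lambda_{ij}=F(\Lambda),\qquad \cF\geqslant1 .
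\end{equation}
Since $\sigma_{n-k}/\sigma_n=\sigma_k(\lambda_1^{-1},\dots,\lambda_n^{-1})\geqslant\lambda_1^{1-k}\lambda_n^{-1}$, we also have
\begin{equation}\label{vanish}
F^k\leqslant\tbinom nk\,\lambda_1^{k-1}\lambda_n .
\end{equation}
If $\Lambda$ is diagonal with distinct eigenvalues and $\Theta$ is symmetric, then by \cite[Theorem 5.1]{And}
\[
F^{ij,rs}\Theta_{ij}\Theta_{rs}=\sum_{i,j}\frac{\partial^2F}{\partial\lambda_i\partial\lambda_j}\Theta_{ii}\Theta_{jj}+2\sum_{i<j}\frac{F^{ii}-F^{jj}}{\lambda_i-\lambda_j}\Theta_{ij}^2 .
\]
By concavity, the first sum and each term of the second are nonpositive. As $\lambda_1-\lambda_i<\lambda_1$, it follows that
\begin{equation}\label{concave}
F^{ij,rs}\Theta_{ij}\Theta_{rs}\leqslant-\frac2{\lambda_1}\sum_i(F^{ii}-F^{11})\Theta_{1i}^2 .
\end{equation}
By continuity, \eqref{concave} also holds when eigenvalues are repeated.

The principal radii of a hypersurface with support function $v$ are the eigenvalues of $\Lambda[-v]$; see the appendix. So \eqref{ICF} reads $v_t=\gamma F(\Lambda[-v])$. In terms of $w(y,t)=-e^tv(y,t/\gamma)$ it becomes the normalized flow
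\begin{equation}\label{flow}
w_t=w-F(\Lambda[w]).
\end{equation}
Problem \eqref{DP} asks for a stationary solution $w=-v$ of \eqref{flow} with boundary value $-\varphi$.

By a \emph{solution} on $[0,T]$ we mean a bounded continuous function $w$ on $\Hn\times[0,T]$ which, for $t>0$, is of class $C^{2,1}$ and satisfies $\Lambda[w]>0$ and \eqref{flow}. A solution on $[0,\infty)$ is one on every $[0,T]$. We write $w_0=w(\cdot,0)$, and we call $w$ \emph{smooth} if it is $C^\infty$ with $\Lambda[w]>0$ up to $t=0$. Positive constants are solutions.

\subsection{Comparison principle}

The linearization of \eqref{flow} at a solution $w$ is
\[
\cL_wu=u_t+F^{ij}\Lambda[u]_{ij}-u=u_t-F^{ij}u_{ij}+(\cF-1)u ,
\]
where $F^{ij}$ is evaluated at $\Lambda[w]$. By \eqref{tangent},
\begin{equation}\label{super}
\cL_ww=0,\qquad \cL_w\tilde w\geqslant0\quad\text{for every solution }\tilde w .
\end{equation}
The next lemma needs no bounds on the coefficients $F^{ij}$.

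\begin{lemma}[Comparison principle]\label{MP}
Let $u$ be continuous and bounded below on $\Hn\times[0,T]$, and of class $C^{2,1}$ for $t>0$. If $\cL_wu\geqslant0$ and $u(\cdot,0)\geqslant0$, then $u\geqslant0$. In particular, two solutions with $w_0\leqslant\tilde w_0$ satisfy $w\leqslant\tilde w$, and a solution is determined by its initial value.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $\hat u=u+\varepsilon e^{2t}\ell$ is positive at $t=0$ and outside a compact set. Since $\Lambda[\ell]=0$, we have $\cL_w\hat u\geqslant\varepsilon e^{2t}\ell>0$. At a first zero of $\hat u$ we would have $\hat u_t\leqslant0$ and $\nabla^2\hat u\geqslant0$, hence $\cL_w\hat u\leqslant0$. So $\hat u>0$, and we let $\varepsilon\to0$. For the last assertion take $u=\tilde w-w$ and use \eqref{super}.
\end{proof}

\section{The construction of barriers}

\begin{lemma}\label{z}
There are $a,c\in(0,1)$, depending only on $n$ and $k$, such that $z=\ell^{-a}$ satisfies
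\[
\Lambda[z]>czg,\qquad F(\Lambda[z])\geqslant z,\qquad \cL_wz\geqslant c\,\cF z\quad\text{for every solution }w .
\]
\end{lemma}

\begin{proof}
By \eqref{power}, $\Lambda[z]/z$ has $n-1$ eigenvalues equal to $1+a$, and the remaining one is at least $1-a^2$. Since $F^{ij}(I)=\delta_{ij}/n$,
\[
F(1+a,\dots,1+a,1-a^2)=1+\tfrac{n-1}{n}\,a+O(a^2).
\]
Fix $a$ so small that this exceeds $1$. For small $c$, the tensor $\Theta=\Lambda[z]-czg$ is then positive definite and $F(\Theta)\geqslant z$. By \eqref{tangent}, $\cL_wz=F^{ij}\Theta_{ij}+c\cF z-z\geqslant c\cF z$.
\end{proof}

In particular $\cL_w(e^{-ct}z)\geqslant0$. Let $w,\tilde w$ be solutions and $\delta,A\geqslant0$. Applying Lemma \ref{MP} to $\tilde w+\delta+Ae^{-ct}z-w$ gives
\begin{equation}\label{contract}
w_0\leqslant\tilde w_0+\delta+Az\quad\Longrightarrow\quad w\leqslant\tilde w+\delta+Ae^{-ct}z .
\end{equation}

\begin{proposition}\label{conv}
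Let $w$ and $\tilde w$ be solutions on $[0,\infty)$ whose initial values extend to positive continuous functions on $\Hb$.
\begin{enumerate}
\item As $t\to\infty$, $w(\cdot,t)$ converges uniformly to a function $w_\infty$. Both $w(\cdot,t)$ and $w_\infty$ are continuous on $\Hb$ and agree with $w_0$ on $\Hn(\infty)$.
\item If $w_0\leqslant\tilde w_0$ on $\Hn(\infty)$, then $w_\infty\leqslant\tilde w_\infty$ in $\Hn$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $\delta>0$, choose a polynomial $q$ in $\xi$ with $|q-w_0|\leqslant\delta$ on $\Hb$. By \eqref{poly}, $|F^{ij}q_{ij}|\leqslant C\cF z$, with $C$ depending only on $q$. Let $A=C/c$. Since $q+\delta>0$, Lemma \ref{z} gives
\[
\cL_w(q+\delta+Az)\geqslant(\cF-1)(q+\delta)+(Ac-C)\cF z\geqslant0 .
\]
The linearization at the constant solution $1$ is $\cL_1=\partial_t-\frac1n\Delta$, for which $\cF=1$. Hence
\[
\cL_1(q-\delta-Az)\leqslant(C-Ac)z=0\leqslant\cL_1w .
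\]
Two applications of Lemma \ref{MP} yield $|w-q|\leqslant\delta+Az$, and so
\begin{equation}\label{trap}
|w(\cdot,s)-w_0|\leqslant2\delta+Az\qquad\text{for all }s\geqslant0 .
\end{equation}
Now apply \eqref{contract}, in both directions, to $w$ and its time translate by $s$. We obtain
\[
|w(\cdot,t+s)-w(\cdot,t)|\leqslant2\delta+Ae^{-ct}\qquad\text{for all }s,t\geqslant0 .
\]
As $\delta$ is arbitrary, $w(\cdot,t)$ is uniformly Cauchy. The boundary values are given by \eqref{trap}, because $z\to0$ at infinity.

(2) For each $\delta>0$ we have $w_0\leqslant\tilde w_0+\delta$ outside a compact set. Hence $w_0\leqslant\tilde w_0+\delta+Az$ in $\Hn$ for some $A$. In \eqref{contract}, let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Local estimates}

\subsection{\texorpdfstring{$C^0$ and $C^1$ estimates and a lower bound for $F$}{C0 and C1 estimates and a lower bound for F}}

\begin{lemma}\label{C0}
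Let $w$ be a smooth solution such that, for positive constants $m,M,c_0$,
\begin{equation}\label{data}
m\leqslant w_0\leqslant M,\qquad F(\Lambda[w_0])\geqslant c_0w_0 .
\end{equation}
Then $m\leqslant w\leqslant M$ and $F(\Lambda[w])\geqslant c_0w$ at all times. Moreover, every positive function $w$ on $\Hn$ with $\Lambda[w]>0$ satisfies $|\nabla w|\leqslant w$.
\end{lemma}

\begin{proof}
The first bound follows by comparison with constants. Differentiating \eqref{flow} in $t$ gives $\cL_ww_t=0$. So $F-c_0w=(1-c_0)w-w_t$ is annihilated by $\cL_w$. It is bounded below because $F>0$, and Lemma \ref{MP} applies.

Finally, along a unit speed geodesic we have $w''\leqslant w$. Hence $0<w(s)\leqslant w(0)\cosh s+w'(0)\sinh s$ for all $s\in\mathbb R$, which forces $|w'(0)|\leqslant w(0)$.
\end{proof}

\subsection{\texorpdfstring{Local $C^2$ estimates}{Local C2 estimates}}

Define $b\in(0,1)$ and $N>3$ by
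\[
(1-b)\,F(2,1,\dots,1)=1,\qquad N=3/b .
\]
Equation \eqref{flow} is homogeneous, so we may normalize $w\leqslant1$.

\begin{lemma}\label{C2}
Let $w$ be a smooth solution on $[0,T]$ with $0<w\leqslant1$, and let $\lambda_1$ be the largest eigenvalue of $\Lambda=\Lambda[w]$. For $\varepsilon>0$ put $\eta=w-\varepsilon\ell^b$ and $\eta_+=\max\{\eta,0\}$. Then
\[
\eta_+^N\lambda_1\leqslant2\max\Big\{40N,\ \sup_{t=0}\eta_+^N\lambda_1\Big\}\qquad\text{on }\Hn\times[0,T].
\]
If $w$ does not depend on $t$, then $\eta_+^N\lambda_1\leqslant80N$.
\end{lemma}

\begin{proof}
Let $\beta=\frac1{20}$ and $\psi=\frac12(|\nabla w|^2-w^2)$. By Lemma \ref{C0}, $-\frac12\leqslant\psi\leqslant0$, so $\frac12\leqslant e^{\beta\psi}\leqslant1$. The function $\eta_+^N\lambda_1e^{\beta\psi}$ has compact support, and we may assume that it has a positive maximum at $(y_0,t_0)$. If $t_0=0$, the first assertion follows. If $w$ is stationary, we can choose $t_0>0$. Since $\eta\leqslant1$, it remains to show that
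\[
\eta\lambda_1\leqslant40N\quad\text{at }(y_0,t_0),\qquad\text{provided }t_0>0 .
\]

Choose an orthonormal basis at $y_0$ in which $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ at time $t_0$. Extend it by parallel transport along the geodesics from $y_0$, independently of $t$. As $\Lambda_{11}\leqslant\lambda_1$, the smooth function
\[
W=\log\Lambda_{11}+N\log\eta+\beta\psi
\]
has a local maximum at $(y_0,t_0)$. From now on we compute at this point, and we write
\[
\Box=\partial_t-F^{ij}\nabla_i\nabla_j,\qquad\theta_i=\frac{\Lambda_{11,i}}{\lambda_1},\qquad S=\sum_iF^{ii}\lambda_i^2 .
\]
Then $\Box W\geqslant0$ and
\begin{equation}\label{crit}
\theta_i+N\frac{\eta_i}{\eta}+\beta\psi_i=0 .
\end{equation}

\textbf{Step 1: the radius.} In curvature $-1$, the Ricci identities show that $\Lambda_{ij,r}$ is totally symmetric and that $\Lambda_{ii,11}=\Lambda_{11,ii}+\lambda_1-\lambda_i$. By \eqref{flow}, $\Lambda_t=\Lambda-Fg+\nabla^2F$. Therefore
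\[
\Box\Lambda_{11}=(1+\cF)\lambda_1-2F+F^{ij,rs}\Lambda_{ij,1}\Lambda_{rs,1}.
\]
We use \eqref{concave} with $\Theta_{1i}=\Lambda_{1i,1}=\lambda_1\theta_i$, together with $\cF\geqslant 1$, and get
\begin{equation}\label{e1}
\Box\log\Lambda_{11}=\frac{\Box\Lambda_{11}}{\lambda_1}+\sum_iF^{ii}\theta_i^2\leqslant2\cF-\sum_iF^{ii}\theta_i^2+2F^{11}|\theta|^2 .
\end{equation}

\textbf{Step 2: the cutoff.} Taking $\Theta=\operatorname{diag}(2,1,\dots,1)$ in \eqref{tangent} gives $1\leqslant(1-b)(\cF+F^{11})$. Hence
\[
1-(1-b)\cF\leqslant F^{11}.
\]
We have $\Box w=(1-\cF)w$ by \eqref{super}, and $\nabla^2\ell^b\leqslant b\ell^bg$ by \eqref{power}. So
\[
\Box\eta\leqslant(1-\cF)w+b\cF\varepsilon\ell^b=\big(1-(1-b)\cF\big)w-b\cF\eta\leqslant F^{11}-b\cF\eta .
\]
Since $Nb=3$, this gives
\begin{equation}\label{e2}
N\Box\log\eta\leqslant-3\cF+\frac{NF^{11}}{\eta}+N\sum_iF^{ii}\frac{\eta_i^2}{\eta^2}.
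\end{equation}

\textbf{Step 3: the function $\psi$.} We have $\psi_i=-\sum_j\Lambda_{ij}w_j$, and hence
\[
F^{ij}\psi_{ij}=-\nabla F\cdot\nabla w-wF+S,\qquad \psi_t=2\psi-\nabla F\cdot\nabla w+wF .
\]
Using $F=\sum F^{ii}\lambda_i$ and $2\lambda_i\leqslant2+\lambda_i^2/2$, we find
\begin{equation}\label{e3}
\Box\psi=2\psi+2wF-S\leqslant2F-S\leqslant2\cF-S/2 .
\end{equation}

\textbf{Step 4: the gradient terms.} Because $\varepsilon\ell^b<w\leqslant1$ and $|\nabla w|\leqslant1$, we have $|\nabla\eta|\leqslant2$, $|\psi_i|\leqslant\lambda_i$ and $|\nabla\psi|\leqslant\lambda_1$. Now \eqref{crit} and $N\geqslant2$ give
\begin{align*}
N\sum_iF^{ii}\frac{\eta_i^2}{\eta^2}&=\frac1N\sum_iF^{ii}(\theta_i+\beta\psi_i)^2\leqslant\sum_iF^{ii}\theta_i^2+\beta^2S,\\
2F^{11}|\theta|^2&\leqslant\frac{16N^2F^{11}}{\eta^2}+4\beta^2S .
\end{align*}
Adding \eqref{e1}, \eqref{e2} and $\beta$ times \eqref{e3}, we obtain
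\[
0\leqslant\Box W\leqslant(2\beta-1)\cF+\frac{17N^2F^{11}}{\eta^2}+\Big(5\beta^2-\frac\beta2\Big)S
\leqslant F^{11}\left(\frac{17N^2}{\eta^2}-\frac{\lambda_1^2}{80}\right).
\]
Thus $\eta\lambda_1\leqslant40N$.
\end{proof}

\subsection{Higher order estimates}

We use the standard regularity theory in the following form.

\begin{lemma}[Evans--Krylov and Schauder estimates; see \cite{Kry,Lie}]\label{EK}
Let $w$ be a $C^{2+\alpha,1+\alpha/2}$ function satisfying \eqref{flow} on $B_2(y)\times[0,T]$, with $w_0$ smooth. Suppose that $|w|+|\nabla w|\leqslant L$ and $L^{-1}g\leqslant\Lambda[w]\leqslant Lg$. Then $w$ is smooth on $B_1(y)\times[0,T]$. Each derivative is bounded there in terms of its order, $n$, $k$, $L$ and finitely many derivatives of $w_0$ on $B_2(y)$, independently of $y$ and $T$.
\end{lemma}

The theory applies because, in this range, \eqref{flow} is uniformly parabolic and its right side is convex in $\nabla^2w$. The constants do not depend on $y$ because all balls of radius $2$ are isometric.

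\begin{proposition}\label{est}
Let $w$ be a smooth solution on $[0,T]$ satisfying \eqref{data}. For each compact $K\subset\Hn$ there is a compact $K'$, depending only on $K,n,k,m,M$, such that
\[
C^{-1}g\leqslant\Lambda[w]\leqslant Cg,\qquad|\partial_t^i\nabla^jw|\leqslant C_{ij}\qquad\text{on }K\times[0,T].
\]
Each constant depends only on $n,k,m,M,c_0$, the order of differentiation, and bounds for finitely many derivatives of $w_0$ on $K'$. It depends neither on $T$ nor otherwise on $K$.
\end{proposition}

\begin{proof}
Scale so that $M=1$. Choose $\varepsilon$ such that $\varepsilon\ell^b\leqslant m/2$ on the $2$-neighborhood of $K$, and let $K'=\{\varepsilon\ell^b\leqslant1\}$. On that neighborhood $\eta\geqslant m/2$, so Lemma \ref{C2} gives
\[
\lambda_1\leqslant2(2/m)^N\max\Big\{40N,\ \sup_{K'}\lambda_1(\cdot,0)\Big\}.
\]
Since $F\geqslant c_0m$ by Lemma \ref{C0}, inequality \eqref{vanish} bounds $\lambda_n$ from below. Lemma \ref{EK} gives the rest.
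\end{proof}

\section{Existence and uniqueness of self-shrinkers}

\subsection{Longtime existence for uniformly convex data}

\begin{proposition}\label{exist}
Suppose that $w_0$ and all its covariant derivatives are bounded, that $\inf w_0>0$, and that $\Lambda[w_0]\geqslant c_1g$ for some $c_1>0$. Then \eqref{flow} has a smooth solution on $[0,\infty)$ with initial value $w_0$.
\end{proposition}

\begin{proof}
By uniqueness it suffices to solve on a fixed interval $[0,T]$. We use the continuity method. Fix $\alpha\in(0,1)$. Let $E^{2+\alpha}$ and $E^\alpha$ be the parabolic H\"older spaces on $\Hn\times[0,T]$, normed by the supremum over $y$ of the usual norms on $B_1(y)\times[0,T]$. Define $C^{2+\alpha}(\Hn)$ in the same way. Let $\mathcal U\subset E^{2+\alpha}$ be the open set of those $w$ for which $\Lambda[w]$ is uniformly positive definite. Let $J$ be the set of $s\in[0,1]$ for which there is a solution in $\mathcal U$ with initial value $1-s+sw_0$. The constant solution shows that $0\in J$.

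\emph{$J$ is closed.} These solutions are smooth by Lemma \ref{EK}. Their initial values satisfy \eqref{data} and have bounded derivatives, uniformly in $s$. So Proposition \ref{est} gives bounds on all of $\Hn\times[0,T]$ that are independent of $s$. By the Arzel\`a--Ascoli theorem, $J$ is closed.

\emph{$J$ is open.} The map
\[
\mathcal U\to E^\alpha\times C^{2+\alpha}(\Hn),\qquad w\mapsto\big(w_t+F(\Lambda[w])-w,\ w(\cdot,0)\big)
\]
is of class $C^1$. Its derivative at a solution $w$ is $u\mapsto(\cL_wu,u(\cdot,0))$, which is injective by Lemma \ref{MP}. To prove surjectivity, we subtract the initial value and solve $\cL_wu=f\in E^\alpha$ with $u(\cdot,0)=0$. The operator $\cL_w$ is uniformly parabolic with coefficients in $E^\alpha$. Cut off $f$ near $\partial B_R$, and solve the linear problem on $B_R\times[0,T]$ with zero initial and lateral values. Since $\cF\geqslant1$, the solution is bounded by $T\sup|f|$. The local Schauder estimates then give a limit $u\in E^{2+\alpha}$ along a sequence $R\to\infty$. By the inverse function theorem, $J$ is open. Hence $1\in J$.
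\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $m=\min|\varphi|$ and $M=\max|\varphi|$. Let $f\in C^0(\Hb)$ be the harmonic function with boundary value $-\varphi$, given by the Poisson integral. Then $m\leqslant f\leqslant M$, and the interior estimates for harmonic functions give
\[
|\nabla^jf(y)|\leqslant C_j\operatorname{osc}_{B_1(y)}f,\qquad j\geqslant1 .
\]
The right side is bounded, and it tends to $0$ as $y$ tends to infinity because $f$ is continuous on $\Hb$. So $\Lambda[f]\geqslant\frac m2g$ outside a compact set. By Lemma \ref{z}, for large $A$ the function
\[
w_0=f+Az
\]
satisfies $\Lambda[w_0]\geqslant\frac m2g$ everywhere. All its derivatives are bounded, and its boundary value is $-\varphi$.

Let $w$ be the solution given by Proposition \ref{exist}. By Proposition \ref{conv}(1), $w(\cdot,t)$ converges uniformly to some $w_\infty\in C^0(\Hb)$ with boundary value $-\varphi$. By Proposition \ref{est}, the translates $w(\cdot,t+\cdot)$ converge to $w_\infty$ locally smoothly, and $\Lambda[w_\infty]>0$. Thus $w_\infty$ is a smooth stationary solution of \eqref{flow}, and $v=-w_\infty$ is an admissible solution of \eqref{DP}.

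If $\tilde v$ is any admissible solution of \eqref{DP}, then $-\tilde v=F(\Lambda[-\tilde v])$ is a positive stationary solution of \eqref{flow}. Proposition \ref{conv}(2) gives $\tilde v=v$. Applied with constant solutions, it also gives $m\leqslant w_\infty\leqslant M$. By Lemma \ref{graph}, $v$ is the support function of an entire spacelike strictly convex graph.

Finally, apply the stationary case of Lemma \ref{C2} to $w_\infty/M$ and let $\varepsilon\to0$. This gives $\lambda_1\leqslant80NM(M/m)^N$. Since $F=w_\infty\geqslant m$, inequality \eqref{vanish} bounds $\lambda_n$ from below in terms of $n,k,m,M$. \qed

\section{The inverse Hessian curvature flow}

Let $-w_0$ be the support function of $\mathcal M_0$. Since $\Lambda[w_0]>0$, the function $w_0$ has no nonpositive interior minimum, so it is positive on $\Hb$. By \eqref{hyp}, $F(\Lambda[w_0])$ has a positive lower bound. Hence \eqref{data} holds for some $m$, $M$ and $c_0\leqslant1$. The derivatives of $w_0$ need not be bounded, so we first modify $w_0$ near infinity.

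\subsection{Approximation of the initial value}

We use a regularized minimum; a related gluing appears in \cite[Section 13]{LWY2}. Choose a smooth concave function $\chi$ on $[0,\infty)$ with $\chi(r)=r$ for $r\leqslant\frac12$ and $\chi(r)=1$ for $r\geqslant2$. Then $\chi'\geqslant0$, $\chi-r\chi'\geqslant0$ and $\min\{r,\frac12\}\leqslant\chi\leqslant r$. For $j\geqslant1$ set
\[
h_j=\frac m4+jz,\qquad r=\frac{w_0}{h_j},\qquad w_0^j=h_j\,\chi(r).
\]
Then $m/8\leqslant w_0^j\leqslant M$. On any given compact set, $w_0^j=w_0$ for large $j$. For each fixed $j$, we have $w_0^j=h_j$ outside a compact set. Direct differentiation gives
\begin{align*}
w_0^j&=\chi'\,w_0+(\chi-r\chi')\,h_j,\\
\Lambda[w_0^j]&=\chi'\,\Lambda[w_0]+(\chi-r\chi')\,\Lambda[h_j]-h_j\chi''\,dr\otimes dr .
\end{align*}
So $\Lambda[w_0^j]>0$. The function $F$ is monotone and superadditive, and Lemma \ref{z} gives $F(\Lambda[h_j])\geqslant h_j$. It follows that $F(\Lambda[w_0^j])\geqslant c_0w_0^j$.

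Thus the functions $w_0^j$ satisfy \eqref{data} with constants independent of $j$. Each of them also satisfies the hypotheses of Proposition \ref{exist}, because $h_j$ does.

\subsection{Proof of Theorem \ref{thm2}}

Let $w^j$ be the smooth solution on $[0,\infty)$ with initial value $w_0^j$. Fix a compact set $K$. For large $j$ we have $w_0^j=w_0$ near $K'$, so the bounds of Proposition \ref{est} hold on $K\times[0,\infty)$ independently of $j$. A subsequence therefore converges locally smoothly to a smooth solution $w$ with initial value $w_0$, and $w$ satisfies the same bounds. It is unique by Lemma \ref{MP}.

By Proposition \ref{conv}, $w(\cdot,t)$ has boundary value $-\varphi$ and converges uniformly to $-v$, where $v$ is the solution of Theorem \ref{thm1}. The local bounds do not depend on time, so the convergence is locally smooth. By Lemma \ref{graph}, the functions $-e^{-\gamma t}w(\cdot,\gamma t)$ are the support functions of entire spacelike strictly convex graphs $\mathcal M_t$. These solve \eqref{ICF}, and $e^{\gamma t}\mathcal M_t$ converges locally smoothly to the self-shrinker. \qed

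\appendix

\section{From the support function to an entire graph}

The following fact is standard; compare \cite[Appendix B]{LWY2}.

\begin{lemma}\label{graph}
Let $w\in C^\infty(\Hn)$ satisfy $\Lambda[w]>0$ and $0<m\leqslant w\leqslant M$. Then $-w$ is the support function of an entire spacelike strictly convex graph, whose principal radii are the eigenvalues of $\Lambda[w]$. If a sequence of such functions converges locally smoothly to another one, then so do the graphs.
\end{lemma}

\begin{proof}
The map $X(y)=wy-\nabla w$ satisfies $dX=\Lambda[w]$, viewed as an endomorphism of $T_y\Hn$, and $\langle X,y\rangle=-w$. So $X$ is a spacelike immersion with normal $y$, support function $-w$ and shape operator $\Lambda[w]^{-1}$.

Extend $-w$ to the future cone as a homogeneous function of degree one. Its Minkowski gradient is $X$, and its Hessian along $\Hn$ is $\Lambda[w]$. Its restriction to $\{y_{n+1}=1\}$ is $u^*(\xi)=-w\sqrt{1-|\xi|^2}$. Hence $D^2u^*>0$ in the open unit ball, and $X=(Du^*,\ \xi\cdot Du^*-u^*)$.

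The function $u^*$ extends continuously by zero to the unit sphere. For $x\in\mathbb R^n$, the function $x\cdot\xi-u^*(\xi)$ is at most $|x|$ on the sphere, while its supremum is at least $\sqrt{m^2+|x|^2}$. So it has an interior maximum, and there $Du^*=x$. Thus $Du^*$ is a diffeomorphism onto $\mathbb R^n$, and $X(\Hn)$ is the graph of the Legendre transform of $u^*$. The last assertion follows from the inverse function theorem applied to $Du^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~T. Anderson and R.~Schoen, Positive harmonic functions on complete manifolds of negative curvature, \emph{Ann. of Math.} 121 (1985), 429--461.

\bibitem{And} B.~Andrews, Pinching estimates and motion of hypersurfaces by curvature functions, \emph{J. Reine Angew. Math.} 608 (2007), 17--33.

\bibitem{ACFM} B.~Andrews, X.~Chen, H.~Fang and J.~McCoy, Expansion of co-compact convex spacelike hypersurfaces in Minkowski space by their curvature, \emph{Indiana Univ. Math. J.} 64 (2015), 635--662.

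\bibitem{BS} P.~Bayard and O.~C. Schn\"urer, Entire spacelike hypersurfaces of constant Gau\ss{} curvature in Minkowski space, \emph{J. Reine Angew. Math.} 627 (2009), 1--29.

\bibitem{Choi} H.~I. Choi, Asymptotic Dirichlet problems for harmonic functions on Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 281 (1984), 691--716.

\bibitem{Ger} C.~Gerhardt, Flow of nonconvex hypersurfaces into spheres, \emph{J. Differential Geom.} 32 (1990), 299--314.

\bibitem{Guan} B.~Guan, Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds, \emph{Duke Math. J.} 163 (2014), 1491--1524.

\bibitem{Kry} N.~V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\bibitem{LWY1} D.~Li, Z.~Wang and S.~Yin, Inverse Hessian curvature flow in Minkowski space I: Cocompact hypersurfaces, arXiv:2606.14082.

\bibitem{LWY2} D.~Li, Z.~Wang and S.~Yin, Inverse Hessian curvature flow in Minkowski space II: The Dirichlet problem at infinity, arXiv:2608.20037.

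\bibitem{Lie} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{RWX} C.~Ren, Z.~Wang and L.~Xiao, The prescribed curvature problem for entire hypersurfaces in Minkowski space, arXiv:2007.04493.

\bibitem{SUW} W.~Sheng, J.~Urbas and X.-J. Wang, Interior curvature bounds for a class of curvature equations, \emph{Duke Math. J.} 123 (2004), 235--264.

\bibitem{Ur} J.~Urbas, An expansion of convex hypersurfaces, \emph{J. Differential Geom.} 33 (1991), 91--125.

\bibitem{WX} Z.~Wang and L.~Xiao, Entire convex curvature flow in Minkowski space, arXiv:2205.06849.

\end{thebibliography}

\end{document}
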